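# Minimax prediction rates for functional linear regression on a grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study functional linear regression with a slope function of Sobolev smoothness $m$, when $n$ predictor curves are observed at $p$ common points with noise of variance $\sigma_\delta^2$. The curves have mean-square smoothness $\kappa$, their eigenvalue tail sums are $O(k^{-2q})$, and their standardized principal component scores have bounded moments of order $s>2$. The eigenfunctions are unknown. We show that the minimax prediction risk has exact order
$$n^{-\frac{2m+2q+1}{2m+2q+2}}+n^{-(2q+1)(1-2/s)}+p^{-2\kappa}+\sigma_\delta (np)^{-1/2}.$$
Without noise, and for $\kappa\le1$, the smoothing spline of Crambes, Kneip and Sarda attains this order. The remainder term in their main theorem is the case $s=4$ of the second term, and no estimator can avoid it. For noisy curves we give an estimator that attains the rate without knowledge of $m$, $q$, $s$ or $\sigma_\delta$, and with only an upper bound on $\kappa$. We also determine the minimax rate for nondegenerate Gaussian curves with unknown eigenfunctions.

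*Key words:* functional linear regression, smoothing splines, minimax rate, moment conditions, errors-in-variables.

## 1. Introduction

Curves used as predictors are recorded at finitely many times, often with error, and little is usually known about their distribution. This paper determines what each of these circumstances costs. We work with the model
$$Y_i=\alpha_0+\int_0^1\alpha(t)X_i(t)\,dt+\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}$$
The $X_i$ are distributed as a measurable second-order process $X$ with $E\int X^2<\infty$ and covariance operator $\Gamma$. The $\varepsilon_i$ are i.i.d., centered, of variance $\sigma_\varepsilon^2$, and independent of the curves. Each curve is observed at $t_j=(j-\frac12)/p$, $j=1,\dots,p$. We measure the error of an estimator $\hat a$ by $\|\hat a-\alpha\|_\Gamma^2$, where $\|u\|_\Gamma^2=\langle\Gamma u,u\rangle$. This is the mean squared error in predicting $\langle\alpha,X_{n+1}-EX\rangle$ for a new curve.

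Suppose that $\alpha$ has $m$ derivatives and that the eigenvalues of $\Gamma$ satisfy $\sum_{j\ge k}\lambda_j=O(k^{-2q})$. Put
$$b=2m+2q+1,\qquad \theta=b/(b+1).$$
Crambes, Kneip and Sarda [5, Theorem 3] proved that their smoothing spline with parameter $\rho$ satisfies
$$\|\hat\alpha-\alpha\|_\Gamma^2=O_P\big(\rho+(n\rho^{1/b})^{-1}+n^{-(2q+1)/2}\big). \tag{1.2}$$
They assume a fourth moment condition on the principal component scores, and a grid so fine that $np^{-2\kappa}=O(1)$, where $\kappa$ is a Hölder exponent of the curves. They need no relation between the eigenfunctions of $\Gamma$ and the smoothness of $\alpha$. The first two terms balance at $n^{-\theta}$, which they show to be a lower bound when $2q$ is an odd integer. This leaves open whether the third term is needed, what happens on coarser grids, and what measurement noise must cost.

Later work has mostly used other assumptions. For fully observed curves, Yuan and Cai [17] and Cai and Yuan [4] obtained optimal rates without a remainder term, assuming bounded kurtosis of *every* linear functional of $X$. Their results cover Gaussian curves. Bounds of the same kind are known for bounded predictors; see Mourtada and Rosasco [9].

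For noisy curves observed at independent random times, Yan and Yao [14, 15] found the minimax rate. When the eigenfunctions are aligned with the smoothness class it is
$$n^{-\theta}+(np)^{-\theta'},\qquad \theta'=\frac{2m+2q+1}{2m+4q+3}. \tag{1.3}$$
Cai and Li [2] obtained minimax rates for discretely observed curves whose eigenfunctions are known to be trigonometric. We do not claim to improve their rates on that smaller class. For periodic stationary sub-Gaussian curves on a common grid, Sphabmixay [12] gave a bound with a grid term of order $p^{-2q/(2q+1)}$, which our results reduce. To our knowledge, the minimax rate on a common grid with unknown eigenfunctions, which is the setting of [5], has not been determined. Nor has its dependence on the moments of the scores.

Section 2 recalls the spline estimator. In Section 3 we replace (1.2) by a finite sample bound in expectation, which holds on coarse grids as well. If the scores have bounded moments of order $s>2$, the third term becomes $n^{-\gamma}$, where
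$$\gamma=(2q+1)(1-2/s).$$
We prove a matching lower bound for all $q>0$ and $s>2$. This gives necessary and sufficient conditions on $s$ and $p$ for the rate $n^{-\theta}$. Section 4 treats noisy curves and establishes the four-term rate stated in the abstract. Section 5 shows that this rate can be reached adaptively. The proofs are in Section 6.

## 2. Spline estimation of the slope function

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2[0,1]$. For an integer $m\ge1$, let $H=W^{m,2}[0,1]$ and $\|a\|_m^2=\sum_{j=0}^m\|a^{(j)}\|^2$. In particular $\|\cdot\|_1$ is a Sobolev norm, and $\|a\|_\infty\le C\|a\|_1$. Fix an integer $r\ge1$. We assume $n\ge4$ and $p\ge\max(m,2r)$.

Let $Ix(t)$ be the value at $t$ of the polynomial of degree less than $r$ that interpolates $x$ at the $r$ grid points nearest to $t$, with ties broken to the left. Then $Ix=\sum_jx(t_j)w_j$, where $|w_j|\le C$ and $w_j(t)=0$ for $|t-t_j|>C/p$. Hence
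$$|\langle w_j,u\rangle|\le C\|u\|_\infty/p. \tag{2.1}$$
We approximate $\langle x,a\rangle$ by
$$Q(x,a)=\frac1p\sum_{j=1}^px(t_j)a(t_j)\quad\text{if } r=1,\qquad Q(x,a)=\langle Ix,a\rangle\quad\text{if }r\ge2.$$
The estimator $\hat\alpha$ minimizes, over $a\in H$,
$$\frac1n\sum_{i=1}^n\big(Y_i-\bar Y-Q(X_i-\bar X,a)\big)^2+\rho J(a),\qquad J(a)=\frac1p\sum_{j=1}^p\pi_a(t_j)^2+\|a^{(m)}\|^2. \tag{2.2}$$
Here $\pi_a$ is the least squares fit to $a(t_1),\dots,a(t_p)$ by a polynomial of degree less than $m$. For $r=1$ this is exactly the estimator of [5]. Larger values of $r$ serve only to exploit smoothness of the curves beyond order one.

## 3. Theoretical results

### 3.1. Rates of convergence

Let $X^c=X-EX$, and let $(\lambda_j,\zeta_j)$ be the eigenelements of $\Gamma$, with $\lambda_1\ge\lambda_2\ge\cdots$. We use the following assumptions.

**(A.1)** $\alpha\in\mathcal C_{m,D}=\{a\in H:\|a\|_m^2\le D\}$.

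**(A.2)** For some $0<\kappa\le r$, the process $X^c$ has $\ell=\lceil\kappa\rceil-1$ mean-square derivatives, and
$$E|X^{c(\ell)}(t)-X^{c(\ell)}(t')|^2\le L|t-t'|^{2(\kappa-\ell)}.$$

**(A.3)** For some $q>0$, we have $\sum_{j\ge k}\lambda_j\le Lk^{-2q}$ for all $k\ge1$.

**(A.4)** The curves are independent and, for some $s>2$, we have $E|\langle X^c,\zeta_j\rangle|^s\le K\lambda_j^{s/2}$ for all $j$.

For dependent curves we use the condition of [5] instead of (A.4).

**(A.4′)** $\operatorname{Var}\big(n^{-1}\sum_i\langle X_i^c,\zeta_j\rangle\langle X_i^c,\zeta_l\rangle\big)\le K\lambda_j\lambda_l/n$ for all $j,l$, and $\|\bar X-EX\|^2=O_P(n^{-1})$.

For independent curves, (A.4′) is (A.4) with $s=4$, up to the value of $K$. Assumption (A.3) follows from the sup-norm approximation condition of [5]. Assumption (A.2) is a mean-square version of their pathwise Hölder condition, and follows from it when the Hölder constant is square integrable.

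The letters $C$ and $c$ denote positive constants that depend only on $m,r,\sigma_\varepsilon$ and the constants and exponents in the assumptions. We write $E_\varepsilon$ for expectation given the curves, and set
$$\|u\|_{\Gamma_n}^2=\frac1n\sum_i\langle X_i-\bar X,u\rangle^2,\qquad \|u\|_{\Gamma_{n,p}}^2=\frac1n\sum_iQ(X_i-\bar X,u)^2,\qquad R=\rho+\frac1{n\rho^{1/b}}.$$

The first result is a version of [5, Theorem 1]. Its random factor is an average of functions of single curves, which will let us take expectations without further moment conditions.

**Theorem 1.** *Assume (A.1)–(A.3) and $\max(n^{-1},p^{-2\kappa})\le\rho\le1$. There are nonnegative variables $V_i$, each a function of $X_i$ alone, such that $EV_i\le C$ and $u=\hat\alpha-\alpha$ satisfies*
$$E_\varepsilon\big(\|u\|_{\Gamma_{n,p}}^2+\rho\|u\|_m^2+R\|u\|^2\big)\le CR\,\bar V,\qquad \bar V=\frac1n\sum_iV_i.$$

The next result passes from the observed curves to a new one.

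**Theorem 2.** *Assume (A.3). Let $C_0=8\lceil4q+4\rceil$, and let $\eta_n\ge0$ be the smallest number such that*
$$\|u\|_\Gamma^2\le C_0\|u\|_{\Gamma_n}^2+\eta_n\|u\|^2\qquad\text{for all }u\in L^2[0,1].$$
*Under (A.4), $E\eta_n\le Cn^{-\gamma}$ for every $n\ge1$. Under (A.4′), $\eta_n=O_P(n^{-(2q+1)/2}+n^{-1})$.*

The proof uses Rudelson's argument [11] with a Schatten norm of order $s$, which avoids a logarithmic factor. Relative bounds for empirical covariance operators under moment conditions on the scores are also studied by Jirak and Wahl [6].

**Theorem 3.** *Assume (A.1)–(A.4) and $\max(n^{-1},p^{-2\kappa})\le\rho\le1$. Then*
$$E\|\hat\alpha-\alpha\|_\Gamma^2\le C\Big(\rho+\frac1{n\rho^{1/b}}+n^{-\gamma}\Big). \tag{3.1}$$
*In particular, $\rho=\max(n^{-\theta},p^{-2\kappa})$ gives the bound $C(n^{-\theta}+n^{-\gamma}+p^{-2\kappa})$. If (A.4′) replaces (A.4), then (1.2) holds for the same range of $\rho$, without the condition $np^{-2\kappa}=O(1)$.*

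### 3.2. Optimality of the rates

Let $\mathcal P$ be the class of distributions of $X$ that satisfy (A.2)–(A.4). We take $\kappa\le q$. This is no restriction, because (A.2) and a bound on the trace imply (A.3) with $q=\kappa$, by (6.1) below. We also take $K\ge\max(2,E|N(0,1)|^s)$. In minimax statements the $\varepsilon_i$ are Gaussian with $\sigma_\varepsilon>0$, and infima run over all $L^2$-valued estimators.

**Theorem 4.** *For the observations $(Y_i,X_i(t_1),\dots,X_i(t_p))_{i\le n}$, uniformly in $n$ and $p$,*
$$\inf_{\hat a}\ \sup_{P\in\mathcal P,\ \alpha\in\mathcal C_{m,D}}E\|\hat a-\alpha\|_\Gamma^2\ \asymp\ n^{-\theta}+n^{-\gamma}+p^{-2\kappa}.$$
*The first two terms remain lower bounds if the curves are fully observed.*

Thus the rate $n^{-\theta}$ is attainable if and only if
$$s\ge s^*=\frac{2(2q+1)}{2q+1-\theta}\qquad\text{and}\qquad p\gtrsim n^{\theta/(2\kappa)}.$$
Since $s^*<2+1/q$, little more than two moments suffice when $q$ is large. For $q\le1/4$, on the other hand, four moments are never enough.

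The least favorable distributions in Theorem 4 depend on $n$, whereas (1.2) concerns a fixed distribution. The exponent $\gamma$ cannot be improved in that setting either.

**Proposition 1.** *Let $c_n>0$ and $c_n\to0$. There is a single $P\in\mathcal P$ with the following property. For every sequence of estimators $\hat a_n$, even one that uses $P$ and the full curves, some fixed $\alpha\in\mathcal C_{m,D}$ satisfies*
$$\limsup_{n\to\infty}\Pr\big(\|\hat a_n-\alpha\|_\Gamma^2\ge c_nn^{-\gamma}\big)\ge\tfrac14.$$
*For $s=4$ and $\kappa<1$, this $P$ satisfies assumptions (A.2)–(A.4) as they are stated in [5].*

It is known that the minimax risk can depend on more than the covariance of the design; see Pathak, Wainwright and Xiao [10]. In our construction, $k$ uncorrelated scores sum to zero except on an event of probability $k^{-s/(s-2)}$, and their sum is the only part of the curve that the slope function sees.

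## 4. The case of noisy curves

Suppose now that we observe
$$W_i(t_j)=X_i(t_j)+\delta_{ij}.$$
The $\delta_{ij}$ are independent and centered, have variances at most $\sigma_\delta^2$, and are independent of the curves and of the $\varepsilon_i$. We assume $\nu=\sigma_\delta^2/p\le1$. The value $\sigma_\delta=0$ is allowed, and no constant depends on $\sigma_\delta$.

Let $I_1$ and $I_2$ be the interpolation operators of Section 2, built from the odd-numbered and the even-numbered grid points respectively. For $v,w\in\mathbb R^n$ write $[v,w]=n^{-1}\sum_i(v_i-\bar v)(w_i-\bar w)$. Define
$$S(a)=\big[(Y_i-\langle I_1W_i,a\rangle)_i,\ (Y_i-\langle I_2W_i,a\rangle)_i\big],\qquad \tilde\alpha\in\operatorname*{arg\,min}_{a\in\mathcal C_{m,D}}S(a). \tag{4.1}$$
The criterion depends on $p$ linear functionals of $a$. So (4.1) amounts to minimizing a quadratic function over a ball of dimension at most $p$, and we take any measurable minimizer.

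The two residuals contain independent measurement errors, so $\sigma_\delta$ need not be estimated. This is a variant of the removal of diagonal products in [16, 14]. Loh and Wainwright [7] also combine a noise-corrected, possibly nonconvex criterion with a norm constraint.

The effect of the noise is governed by
$$\Lambda(\rho)=\sup_{u\in H,\ u\neq0}\frac{\|u\|_\infty^2}{\|u\|_\Gamma^2+\rho\|u\|_m^2}.$$

**Theorem 5.** *Under (A.1)–(A.4),*
$$E\|\tilde\alpha-\alpha\|_\Gamma^2\le C\inf_{0<\rho\le1}\Big\{\rho+\frac1{n\rho^{1/b}}+\frac{\sigma_\delta^2\Lambda(\rho)}{np}\Big\}+Cn^{-\gamma}+Cp^{-2\kappa}.$$
*If (A.4′) replaces (A.4), the bound holds in probability with $s=4$.*

We always have $\Lambda(\rho)\le C/\rho$. This recovers the term $1/(np\rho)$ of [5, Theorem 5], without their grid condition, their fourth moment condition on the noise, or their lower bound on the signal. A better bound holds when the curves vary in all smooth directions:

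**(A.5)** $\Lambda(\rho)\le L'\rho^{-(2q+2)/b}$ for $0<\rho\le1$.

This condition does not prescribe the eigenfunctions, and it is preserved when $\Gamma$ increases. Section 6.7 verifies it for a cosine series and for Brownian motion. Let $\mathcal G$ consist of the Gaussian members of $\mathcal P$ that satisfy (A.5), where $L'$ is a sufficiently large constant.

**Theorem 6.** *Let the $\delta_{ij}$ be $N(0,\sigma_\delta^2)$. The following hold uniformly in $n$, $p$ and $\sigma_\delta^2\le p$, and $\tilde\alpha$ attains both rates.*

*(i) Over $\mathcal P$,*
$$\inf_{\hat a}\sup_{\mathcal P\times\mathcal C_{m,D}}E\|\hat a-\alpha\|_\Gamma^2\asymp n^{-\theta}+n^{-\gamma}+p^{-2\kappa}+\frac{\sigma_\delta}{\sqrt{np}}. \tag{4.2}$$

*(ii) If $\kappa<q$, or if $\kappa=q$ is not an integer, then*
$$\inf_{\hat a}\sup_{\mathcal G\times\mathcal C_{m,D}}E\|\hat a-\alpha\|_\Gamma^2\asymp n^{-\theta}+p^{-2\kappa}+\Big(\frac{\sigma_\delta^2}{np}\Big)^{\theta'}. \tag{4.3}$$

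For fixed $\sigma_\delta>0$ and $s\ge s^*$, the rate $n^{-\theta}$ therefore holds over $\mathcal P$ exactly when
$$p\gtrsim\max\big(n^{\theta/(2\kappa)},\ n^{(m+q)/(m+q+1)}\big).$$
For example, if $m=q=\kappa=1$ and $s\ge3$, the last term of (4.2) dominates for $n^{1/3}\ll p\ll n^{2/3}$.

The exponent $\theta'>1/2$ in (4.3) is that of (1.3). Part (ii) shows that it carries over to a common grid with unknown eigenfunctions, at the unavoidable price $p^{-2\kappa}$. Terms of this last kind are known for the estimation of means [3] and principal components [1]. Some condition like (A.5) is needed for the exponent $\theta'$: the proof shows that the slower rate $(np)^{-1/2}$ already occurs for Gaussian curves with $\lambda_j\asymp j^{-2q-1}$.

## 5. Choice of the smoothing order

The estimator (4.1) uses only $m$, $D$ and $r$. To choose $m$, split the sample into two halves. From the first half compute the estimators $\tilde\alpha_j$ with constraint sets $\mathcal C_{j,D}$, for $j=1,\dots,M_n=\lceil\log n\rceil$. Let $\hat\jmath$ minimize $S(\tilde\alpha_j)$, with $S$ computed from the second half.

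**Proposition 2.** *Under (A.1)–(A.4) and the noise assumptions at the start of Section 4, $E\|\tilde\alpha_{\hat\jmath}-\alpha\|_\Gamma^2$ is at most a constant times the right side of (4.2).*

The radius $D$ and the bound $r\ge\kappa$ are still assumed known. We do not claim adaptation to $m$ at the rate (4.3).

## 6. Proofs

### 6.1. Proof of Theorem 1

*Discretization.* The operator $I$ is local, has bounded weights, and reproduces polynomials of degree $\ell\le r-1$. Taylor's formula in mean square and (A.2) give
$$E\|IX^c-X^c\|^2\le Cp^{-2\kappa}. \tag{6.1}$$
Both (2.1) and (6.1) also hold for $I_1$ and $I_2$.

Put $e_i=\|IX_i^c-X_i^c\|$ if $r\ge2$. If $r=1$, add $p^{-1}\|IX_i^c\|$ to this, and note that $Q(x,a)=\langle Ix,Ia\rangle$ and $\|Ia-a\|\le\|a'\|/p$. In both cases,
$$|Q(X_i^c,a)-\langle X_i^c,a\rangle|\le e_i\|a\|_1,\qquad Ee_i^2\le Cp^{-2\kappa}. \tag{6.2}$$
Write $e^2=n^{-1}\sum e_i^2$. We shall repeatedly use the fact that centering at the sample mean does not increase a sum of squares.

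*The penalty.* We have $J(a)\asymp\|a\|_m^2$, uniformly in $p\ge m$. The upper bound follows from $\|a\|_\infty\le C\|a\|_m$.

For the lower bound, write $a=a_1+a_2$, where $a_1$ is the Taylor polynomial of degree $m-1$ at $0$. Then $\|a_2\|_m\le C\|a^{(m)}\|$ and $a_1=\pi_a-\pi_{a_2}$, so $p^{-1}\sum_ja_1(t_j)^2\le CJ(a)$. The discrete Gram matrices of $1,\dots,t^{m-1}$ are positive definite for $p\ge m$ and have a positive definite limit. Hence $\|a_1\|_m^2\le CJ(a)$.

Equip $H$ with the norm $J^{1/2}$. Let $Z_i\in H$ represent $Q(X_i-\bar X,\cdot)$, and put
$$T=\frac1n\sum_iZ_i\otimes Z_i,\qquad N(\rho)=\operatorname{Tr}\,T(T+\rho)^{-1}.$$
Then $\hat\alpha=(T+\rho)^{-1}n^{-1}\sum_iY_iZ_i$.

*The trace.* Let $k=\lceil\rho^{-1/b}\rceil$, and let $\Pi_k$ be the $L^2$ projection onto the span of $\zeta_1,\dots,\zeta_k$. Set
$$V_i=1+e_i^2/\rho+k^{2q}\|X_i^c-\Pi_kX_i^c\|^2.$$
By (A.3) and (6.2), $EV_i\le C$.

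Let $F$ consist of those $u\in H$ that are $L^2$-orthogonal to $\zeta_1,\dots,\zeta_k$ and to all piecewise polynomials of degree less than $m$ on $k$ equal intervals. Its codimension is at most $(m+1)k$. For $u\in F$, Taylor's formula on each interval gives $\|u\|\le k^{-m}\|u\|_m$. Therefore
$$|Q(X_i^c,u)|\le\big(k^{-m}\|X_i^c-\Pi_kX_i^c\|+e_i\big)\|u\|_m,\qquad u\in F.$$
Compute the trace in an orthonormal basis adapted to $F^\perp\oplus F$. Use $T(T+\rho)^{-1}\preceq1$ on the first part and $T(T+\rho)^{-1}\preceq T/\rho$ on the second. Since $k^{-2m}/\rho\le k^{2q+1}$, we obtain
$$N(\rho)\le(m+1)k+\frac C{n\rho}\sum_i\big(k^{-2m}\|X_i^c-\Pi_kX_i^c\|^2+e_i^2\big)\le C\rho^{-1/b}\,\bar V. \tag{6.3}$$

*Bias and variance.* The function $\bar\alpha=E_\varepsilon\hat\alpha$ minimizes (2.2) with the $\varepsilon_i$ set to zero. By (6.2), that criterion is at most $C(\rho+e^2)$ at $\alpha$, and hence also at $\bar\alpha$. The triangle inequality gives
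$$\|\bar\alpha-\alpha\|_{\Gamma_{n,p}}^2+\rho\|\bar\alpha-\alpha\|_m^2\le C(\rho+e^2)\le C\rho\bar V.$$
In particular $\|\bar\alpha-\alpha\|^2\le C\bar V$.

The conditional covariance operator of $v=\hat\alpha-\bar\alpha$ is $\sigma_\varepsilon^2n^{-1}T(T+\rho)^{-2}$. Thus
$$E_\varepsilon\big(\|v\|_{\Gamma_{n,p}}^2+\rho J(v)\big)=\sigma_\varepsilon^2N(\rho)/n\le CR\bar V.$$
This covariance operator has norm at most $\sigma_\varepsilon^2/(n\rho)$, and point evaluations are uniformly bounded on $H$. Hence $E_\varepsilon v(t)^2\le C/(n\rho)\le C$ for all $t$, so $E_\varepsilon\|v\|^2\le C$. Adding these bounds proves the theorem. ∎

### 6.2. Proof of Theorem 2

For $t>0$, splitting the sum at $j=\lceil t^{-1/(2q+1)}\rceil$ and using (A.3) gives
$$\sum_j\frac{\lambda_j}{\lambda_j+t}\le Ct^{-1/(2q+1)}. \tag{6.4}$$

Assume (A.4), and put $M=\lceil4q+4\rceil$. Since $\eta_n\le L$, we may suppose that $n\ge2M$. The curves $X_i'=(X_{2i-1}-X_{2i})/\sqrt2$ are independent and centered. They have covariance $\Gamma$ and satisfy (A.4) with constant $2^{s/2}K$. Moreover,
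$$\sum_i\langle X_i',u\rangle^2\le n\|u\|_{\Gamma_n}^2. \tag{6.5}$$
Form $M$ disjoint groups of $n'=\lfloor n/(2M)\rfloor\ge n/(4M)$ such curves. Within one group, let
$$G_i=(\Gamma+t)^{-1/2}X_i',\qquad \hat\Sigma=\frac1{n'}\sum_iG_i\otimes G_i,\qquad \Sigma=E\hat\Sigma\preceq1.$$
Minkowski's inequality in $L^{s/2}$ and (6.4) yield $(E\|G_i\|^s)^{2/s}\le Ct^{-1/(2q+1)}$.

We use the noncommutative Khintchine inequality [8]. It states that, for symmetric matrices $A_i$, independent uniform signs $\omega_i$ and $2\le s<\infty$,
$$E\Big\|\sum_i\omega_iA_i\Big\|_{S_s}\le C_s\Big\|\Big(\sum_iA_i^2\Big)^{1/2}\Big\|_{S_s},$$
where $S_s$ is the Schatten norm and $C_s$ does not depend on the dimension. Apply it conditionally to $A_i=G_i\otimes G_i$. Let $\mathbf G:\mathbb R^{n'}\to L^2$ have columns $G_i$, and let $\mathbf D=\operatorname{diag}(\|G_i\|)$. Then $\sum A_i^2=\mathbf G\mathbf D^2\mathbf G^*$, so the norm on the right equals
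$$\|\mathbf G\mathbf D\|_{S_s}\le\|\mathbf G\|_{\rm op}\|\mathbf D\|_{S_s}=\big(n'\|\hat\Sigma\|_{\rm op}\big)^{1/2}\Big(\sum_i\|G_i\|^s\Big)^{1/s}.$$
Let $y=E\|\hat\Sigma-\Sigma\|_{\rm op}$, which is finite. Symmetrization, followed by the Cauchy–Schwarz and Jensen inequalities, gives
$$y\le z(1+y)^{1/2},\qquad z=Cn^{1/s-1/2}t^{-1/(4q+2)}=C(n^{-\gamma}/t)^{1/(4q+2)}.$$
Hence $y\le z+z^2$, and
$$\Pr\big(\|\hat\Sigma-\Sigma\|_{\rm op}>\tfrac12\big)\le\min(1,2y)\le4z.$$

Suppose that $\|\hat\Sigma-\Sigma\|_{\rm op}\le\frac12$ in at least one group. Evaluating the quadratic form at $(\Gamma+t)^{1/2}u$ and using (6.5), we get
$$\|u\|_\Gamma^2\le4M\|u\|_{\Gamma_n}^2+\tfrac12\big(\|u\|_\Gamma^2+t\|u\|^2\big)\qquad\text{for all }u.$$
This means that $\eta_n\le t$. The groups are independent, so
$$\Pr(\eta_n>t)\le(4z)^M=C(n^{-\gamma}/t)^{M/(4q+2)}.$$
The exponent exceeds one. Integrating over $t\ge n^{-\gamma}$ gives $E\eta_n\le Cn^{-\gamma}$.

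Under (A.4′), define $\hat\Sigma$ from all $n$ vectors $(\Gamma+t)^{-1/2}X_i^c$. By (6.4), $E\|\hat\Sigma-\Sigma\|_{S_2}^2\le Cn^{-1}t^{-2/(2q+1)}$. Also,
$$\frac1n\sum_i\langle X_i^c,u\rangle^2=\|u\|_{\Gamma_n}^2+\langle\bar X-EX,u\rangle^2.$$
On the event $\|\hat\Sigma-\Sigma\|_{S_2}\le\frac12$, the preceding argument therefore gives $\eta_n\le t+2\|\bar X-EX\|^2$. Take $t$ to be a large multiple of $n^{-(2q+1)/2}$. ∎

### 6.3. Proof of Theorem 3

Let $A$ be a subsample of size at least $n/3$, and let $\eta_A$ and $e_A$ be computed from $A$. The centered sum of squares over $A$ is at most that over the whole sample. The definition of $\eta_A$ and (6.2) therefore give
$$\|u\|_\Gamma^2\le C\|u\|_{\Gamma_{n,p}}^2+Ce_A^2\|u\|_m^2+\eta_A\|u\|^2,\qquad u\in H.$$
By Theorem 1,
$$E_\varepsilon\|\hat\alpha-\alpha\|_\Gamma^2\le C\Phi_A\bar V,\qquad \Phi_A=R(1+e_A^2/\rho)+\eta_A. \tag{6.6}$$
Under (A.4), Theorem 2 shows that $E\Phi_A\le C(R+n^{-\gamma})$.

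Apply (6.6) to the two halves $A$ and $B$ of the sample. Each $V_i$ is independent of one of $\Phi_A$ and $\Phi_B$. Hence
$$E\big[\min(\Phi_A,\Phi_B)\,V_i\big]\le C(R+n^{-\gamma}).$$
Averaging over $i$ proves (3.1). Under (A.4′), apply (6.6) to the whole sample and use Theorem 2 and Markov's inequality. ∎

### 6.4. Proof of Theorem 4

The upper bound is Theorem 3. It suffices to prove a lower bound for each term separately. We take $\alpha_0=0$.

*Step 1: the term $n^{-\gamma}$.* Let $k$ be the smallest even integer with $k\ge(2n)^{1-2/s}$, and let $\pi_k=k^{-s/(s-2)}$. Then $n\pi_k\le\frac12$ and $\pi_k\le1/k$. Define a random vector $\xi\in\mathbb R^k$ as follows.

- With probability $\pi_k$, let $\xi=\pm(k\pi_k)^{-1/2}\mathbf 1$, with a uniform sign.
- Otherwise let $\xi=\{(k-1)/(k(1-\pi_k))\}^{1/2}v$, where $v$ is uniform among the vectors in $\{-1,1\}^k$ with sum zero.

The two cases contribute $\mathbf 1\mathbf 1^\top/k$ and $\mathrm{Id}-\mathbf 1\mathbf 1^\top/k$ to $E\xi\xi^\top$. So $\xi$ is centered with identity covariance. All the $|\xi_j|$ are equal, and
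$$E|\xi_j|^s\le1+\pi_k(k\pi_k)^{-s/2}=2.$$

Fix $\psi,\phi\in C_c^\infty(0,1)$ with $\psi(t)=t$ on $[\frac13,\frac23]$, $\phi\ge0$ and $\phi\ne0$. Divide $[\frac13,\frac23]$ into $k$ equal intervals. Let $\phi_j$ be $\phi$ transported to the $j$th interval by an increasing affine change of variable. The numbers $\mu_j=1/(k\langle\phi_j,\psi\rangle)$ are distinct and lie between two positive constants. Put
$$B_k=k^{-q}\sum_{j=1}^k\mu_j\xi_j\phi_j.$$
Its covariance operator has $k$ nonzero eigenvalues. They are simple and of order $k^{-2q-1}$, and the standardized scores are the $\xi_j$. Since $\kappa\le q$,
$$\|B_k\|_\infty\le Ck^{-q}|\xi_1|,\qquad \|B_k\|_{C^{\ell,\kappa-\ell}}\le C|\xi_1|. \tag{6.7}$$
Hence, for small $c$, the law of $X=cB_k$ lies in $\mathcal P$ and $\pm c\psi\in\mathcal C_{m,D}$.

The variable $\langle B_k,\psi\rangle=k^{-q-1}\sum_j\xi_j$ has variance $k^{-2q-1}$, yet it vanishes with probability $1-\pi_k$. Use the same curves and errors under the two slopes $\pm c\psi$. With probability at least $\frac12$ the two data sets coincide. On that event, any estimator is at $\Gamma$-distance at least $\|c\psi\|_\Gamma$ from one of the slopes. So the maximal risk is at least $c^4k^{-2q-1}/4$, which is of order $n^{-\gamma}$.

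*Step 2: the term $n^{-\theta}$.* Let $\varphi_0=1$ and $\varphi_j(t)=\sqrt2\cos(\pi jt)$. From now on the $\xi_j$ are independent standard normal variables. For $\mathcal E\subset\{0,1,\dots\}$, put
$$X^{\mathcal E}=c_0\sum_{j\in\mathcal E}(1+j)^{-q-1/2}\xi_j\varphi_j.$$
The left side of the inequality in (A.2) is at most
$$Cc_0^2\sum_{j\in\mathcal E}(1+j)^{2\ell-2q-1}\min(1,j^2|t-t'|^2). \tag{6.8}$$
Use $\min(1,x^2)\le x^{2(\kappa-\ell)}$. For a small constant $c_0$, the law of $X^{\mathcal E}$ then lies in $\mathcal P$ whenever $\mathcal E=\{0\}$ or $\mathcal E=\{k,\dots,2k-1\}$.

Take the latter set, and for sign vectors $\omega$ let
$$\alpha_\omega=ck^{-m-1/2}\sum_{k\le j<2k}\omega_j\varphi_j.$$
These slopes belong to $\mathcal C_{m,D}$ if $c$ is small. Changing one sign changes the law of the fully observed data by a Kullback–Leibler divergence of at most $Cc^2nk^{-b-1}$. For $k=\lceil n^{1/(b+1)}\rceil$ and small $c$, this is at most $\frac12$. By Pinsker's inequality, every test of that sign then has average error probability at least $\frac14$.

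Each $j$ for which $\langle\hat a,\varphi_j\rangle$ does not have the sign $\omega_j$ contributes at least a constant times $k^{-b-1}$ to the loss. Averaging over $\omega$, as in Assouad's lemma [13], bounds the maximal risk below by a constant times $k^{-b}\asymp n^{-\theta}$.

*Step 3: the term $p^{-2\kappa}$.* Let $\chi(t)=\frac12p^{-\kappa}\cos^2(\pi pt)$. This function vanishes on the grid, its $C^{\ell,\kappa-\ell}$ norm is bounded uniformly in $p$, and its integral is $\bar\chi=p^{-\kappa}/4$. Take $\mathcal E=\{0\}$, a further independent standard normal variable $\xi'$, and $A=\sqrt D/2$. For $\omega=\pm1$, set
$$X_\omega=X^{\mathcal E}+c_0\big(\omega\xi_0+(1+\omega\bar\chi)\xi'\big)\chi,\qquad \alpha_\omega\equiv\frac A{1+\omega\bar\chi}. \tag{6.9}$$
For small $c_0$, both pairs lie in $\mathcal P\times\mathcal C_{m,D}$. Neither the grid values of $X_\omega$ nor $\langle X_\omega,\alpha_\omega\rangle=c_0A(\xi_0+\bar\chi\xi')$ depends on $\omega$. The two models therefore give identical data.

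For any $a\in L^2$, put $y=\langle a,1\rangle$ and $z=\langle a,\chi\rangle$. Keeping only the coefficients of $\xi_0$ and $\xi'$, we find
$$\begin{aligned}\sum_{\omega=\pm1}\|a-\alpha_\omega\|_{\Gamma_\omega}^2&\ge c_0^2\sum_{\omega=\pm1}\Big\{(y+\omega z-A)^2+\big((1+\omega\bar\chi)z-A\bar\chi\big)^2\Big\}\\&\ge2c_0^2\{z^2+(z-A\bar\chi)^2\}\ \ge\ c_0^2A^2\bar\chi^2.\end{aligned}$$
This is of order $p^{-2\kappa}$. ∎

### 6.5. Proof of Proposition 1

We combine the constructions of Step 1 for sample sizes $n_1<n_2<\cdots$. Let $k_l$ be the value of $k$ belonging to $n_l$. Transport independent processes $B_{k_l}$, and the function $\psi$, to the intervals $[2^{-l},2^{1-l}]$. Call the results $B^{(l)}$ and $\psi_l$. With $\beta_l=c2^{-l(m+\kappa+1)}$, put
$$X=\sum_{l\ge1}\beta_lB^{(l)},\qquad \alpha_\omega=\sum_{l\ge1}\omega_l\beta_l\psi_l,\qquad \omega_l=\pm1.$$
Then $\|\beta_l\psi_l\|_\Gamma^2=\beta_l^44^{-l}k_l^{-2q-1}$. Choose $n_l$ inductively so large that:

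- this quantity is at least $c_{n_l}n_l^{-\gamma}$;
- $k_l\ge k_1+\dots+k_{l-1}$;
- the eigenvalues of block $l$ lie below those of all earlier blocks.

The nonzero eigenvalues are then simple, and (A.4) holds with $K=2$. For small $c$, every $\alpha_\omega$ lies in $\mathcal C_{m,D}$. By (6.7), the pathwise Hölder norm of $X$ has second moment at most $Cc^2$. This gives (A.2), in our form and in that of [5].

Given $k\ge1$, let $l$ be the first index with $k_1+\dots+k_l\ge k$. The earlier blocks span fewer than $k$ dimensions, and $k\le2k_l$. By (6.7), the sum of the remaining blocks has expected squared sup-norm at most $Cc^2k^{-2q}$. This gives (A.3) in both forms.

At sample size $n_l$, two sign sequences that differ only at $l$ give the same data with probability at least $\frac12$. As in Step 1, the probability
$$\Pr\nolimits_\omega\big(\|\hat a_{n_l}-\alpha_\omega\|_\Gamma^2\ge c_{n_l}n_l^{-\gamma}\big)$$
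has average at least $\frac14$ over independent uniform signs. By the reverse Fatou lemma, so does its upper limit as $l\to\infty$. Some $\omega$ therefore has the required property. ∎

### 6.6. Proof of Theorem 5

We need one elementary inequality. Let $f_i$ and $g_i$ be random continuous linear functionals on two Hilbert spaces, and write $\|\cdot\|_*$ for the dual norms. Suppose that the $g_i$ are independent, centered, independent of $(f_i)_{i\le n}$, and satisfy $E\|g_i\|_*^2\le\beta$. Then, with the supremum taken over the two unit balls,
$$E\sup_{u,a}\,[f(u),g(a)]^2\le\frac\beta n\,E\,\frac1n\sum_i\|f_i-\bar f\|_*^2. \tag{6.10}$$
Indeed, the supremum is at most the squared Hilbert–Schmidt norm of $n^{-1}\sum_i(f_i-\bar f)\otimes g_i$, whose cross terms have mean zero. Real random variables are included, as functionals on $\mathbb R$.

Condition on the curves and fix $0<\rho\le1$. Now $E_\varepsilon$ integrates over both the $\varepsilon_i$ and the $\delta_{ij}$. Put $\rho'=\rho+\eta_n$, and define a Hilbert norm on $H$ by
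$$|u|^2=\|u\|_{\Gamma_n}^2+\rho'\|u\|_m^2.$$
By the definitions of $\eta_n$ and $\Lambda=\Lambda(\rho)$,
$$\|u\|_\Gamma^2+\rho\|u\|_m^2\le C_0|u|^2,\qquad \|u\|_\infty^2\le C_0\Lambda|u|^2. \tag{6.11}$$
For $h=1,2$ define
$$x_i(u)=\langle X_i,u\rangle,\qquad d_i^h(u)=\langle I_hX_i^c-X_i^c,u\rangle,\qquad g_i^h(u)=\langle I_h\delta_i,u\rangle,\qquad f^h=d^h+g^h.$$
These functionals have the following sizes.

- With respect to $|\cdot|$, we have $n^{-1}\sum_i\|x_i-\bar x\|_*^2=N(\rho')\le N(\rho)$. Here $N$ is the trace of Section 6.1, formed with $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_m^2$ in place of $Q$ and $J$. The proof of (6.3), with $e_i=0$, gives $EN(\rho)\le C\rho^{-1/b}$ for all $0<\rho\le1$.
- Redefine $e^2=n^{-1}\sum_{i,h}\|I_hX_i^c-X_i^c\|^2$. With respect to $\|\cdot\|_1$, we have $n^{-1}\sum_i\|d_i^h\|_*^2\le e^2$. By (6.1), $Ee^2\le Cp^{-2\kappa}$.
- By (2.1) and the independence of the $\delta_{ij}$, we have $E_\varepsilon\|g_i^h\|_*^2\le C\nu$ with respect to $\|\cdot\|_1$. With respect to $|\cdot|$ the bound is $C\nu\Lambda$, by (6.11). The families $g^1$ and $g^2$ are independent.

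Let $u=a-\alpha$. Up to a term that does not depend on $i$, the $h$th residual in (4.1) is $\varepsilon_i-x_i(u)-f_i^h(a)$. Thus
$$S(a)=[\varepsilon,\varepsilon]+\|u\|_{\Gamma_n}^2-2[x(u),\varepsilon]+\sum_h[x(u)-\varepsilon,f^h(a)]+[f^1(a),f^2(a)]. \tag{6.12}$$
For $a=\tilde\alpha$ we have $S(a)\le S(\alpha)$, and hence
$$\|u\|_{\Gamma_n}^2\le2[x(u),\varepsilon]-\sum_h[x(u),f^h(a)]+\sum_h[f^h(u),\varepsilon]-[f^1(u),f^2(a)]-[f^2(u),f^1(\alpha)].$$

Expand $f^h=d^h+g^h$, and recall that $a$, $\alpha$ and $u$ have $\|\cdot\|_m$-norm at most $2\sqrt D$. Each term in the following table is bounded in absolute value by $\Xi|u|$, uniformly in $a\in\mathcal C_{m,D}$. The second row follows from the Cauchy–Schwarz inequality. The other rows follow from (6.10) and $\nu\le1$.

| Terms | Bound on $E_\varepsilon\Xi^2$ |
|---|---|
| $[x(u),\varepsilon]$, $[x(u),g^h(a)]$ | $CN(\rho)/n$ |
| $[x(u),d^h(a)]$ | $Ce^2$ |
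| $[g^h(u),\varepsilon]$, $[g^1(u),g^2(a)]$, $[g^2(u),g^1(\alpha)]$ | $C\nu\Lambda/n$ |

Every remaining term pairs some $d^h$ with $\varepsilon$, with $g^{3-h}$ or with $d^{3-h}$. Apply (6.10) with the norm $\|\cdot\|_1$ in the first two cases, and the Cauchy–Schwarz inequality in the third. The sum of these terms is uniformly bounded by a variable $\Xi'$ with
$$E_\varepsilon\Xi'\le C(en^{-1/2}+e^2)\le C(e^2+n^{-1}).$$
Let $\Xi$ now denote the sum of the variables from the table. We have shown that $|u|^2\le\Xi|u|+\Xi'+4D\rho'$, and so $|u|^2\le\Xi^2+2\Xi'+8D\rho'$. By (6.11),
$$E_\varepsilon\|\tilde\alpha-\alpha\|_\Gamma^2\le C\Big(\rho+\eta_n+e^2+\frac{1+N(\rho)+\nu\Lambda(\rho)}n\Big).$$
Both assertions now follow from Theorem 2, because $\tilde\alpha$ does not depend on $\rho$. ∎

### 6.7. Proof of Theorem 6

*Upper bounds.* For (i), use $\Lambda(\rho)\le C/\rho$ and $\rho=\max(n^{-\theta},(\nu/n)^{1/2})$ in Theorem 5. For (ii), use (A.5) and $\rho=\max(n^{-\theta},(\nu/n)^{\theta'})$. Gaussian curves satisfy (A.4) with $s=2+1/q$, for which $\gamma=1$.

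*A divergence bound.* Let $\xi\sim N(0,1)$ and $\mathbf w\in\mathbb R^p$. Suppose we observe $W=\xi\mathbf w+\delta$ and $Y=\pm\beta\xi+\varepsilon$. The law of $W$ does not depend on the sign. Given $W$, the response is normal with mean $\pm\beta E(\xi|W)$ and a common variance of at least $\sigma_\varepsilon^2$. Also $E\{E(\xi|W)^2\}=\mathbf w^\top\mathbf w/(\mathbf w^\top\mathbf w+\sigma_\delta^2)$. So the divergence between the two laws is at most
$$\frac{2\beta^2}{\sigma_\varepsilon^2}\min\Big(1,\frac{\mathbf w^\top\mathbf w}{\sigma_\delta^2}\Big). \tag{6.13}$$
If $\sigma_\delta=0$, the minimum is read as $1$.

*Lower bound in (i).* The arguments of Section 6.4 remain valid when independent noise is added. For the last term, take $X(t)\equiv\tau\xi_0$ and $\alpha\equiv\pm\sqrt D$, where $\tau^4=c\nu/n$. By (6.13), the divergence for $n$ observations is at most $2Dn\tau^4/(\sigma_\varepsilon^2\nu)$, which is at most $\frac12$ for small $c$. The maximal risk is therefore at least $D\tau^2/4\asymp\sigma_\delta(np)^{-1/2}$.

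*Lower bound in (ii).* Let $\mathcal E=\{0,1,\dots\}$, and let $\Gamma_0$ be the covariance operator of $X^{\mathcal E}$. If $\kappa<q$, then (6.8) gives (A.2) as before. If $\kappa=q$ is not an integer, (A.2) follows by splitting (6.8) at $j=1/|t-t'|$. So the law of $X^{\mathcal E}$ lies in $\mathcal P$ for small $c_0$.

To check (A.5), fix $\mathcal K\in C_c^\infty(0,1)$ with integral one and vanishing moments of orders $1,\dots,m-1$. For $t\in[0,1]$ and $0<h\le\frac12$, put $f(x)=h^{-1}\mathcal K(\pm(x-t)/h)$, choosing the sign so that $f$ is supported in $(0,1)$. Taylor's formula gives
$$|u(t)-\langle u,f\rangle|\le Ch^{m-1/2}\|u\|_m.$$
Integration by parts gives $|\langle f,\varphi_j\rangle|\le C_l(1+jh)^{-l}$ for every $l$. Hence
$$\langle u,f\rangle^2\le c_0^{-2}\|u\|_{\Gamma_0}^2\sum_j(1+j)^{2q+1}\langle f,\varphi_j\rangle^2\le Ch^{-2q-2}\|u\|_{\Gamma_0}^2.$$
It follows that
$$\|u\|_\infty^2\le Ch^{-2q-2}\big(\|u\|_{\Gamma_0}^2+h^b\|u\|_m^2\big),$$
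and $h=\rho^{1/b}/2$ gives (A.5). For Brownian motion the same argument applies with $q=\frac12$, since then $|\langle u,f\rangle|\le\|u\|_\Gamma\|f'\|$.

Now use this $\mathcal E$ in (6.9). The added term has rank one, so (A.2) and (A.3) still hold for small $c_0$. For $u\in H$, let $u_\omega=u+\omega\langle\chi,u\rangle$. Then
$$\|u\|_{\Gamma_\omega}\ge\|u_\omega\|_{\Gamma_0},\qquad \|u\|_\infty\le2\|u_\omega\|_\infty,\qquad \|u_\omega\|_m\le2\|u\|_m.$$
So both laws satisfy (A.5), with a constant at most $16$ times that of $\Gamma_0$. They belong to $\mathcal G$, and Step 3 of Section 6.4 gives the lower bound $cp^{-2\kappa}$.

Finally, repeat Step 2 of Section 6.4 with this $\mathcal E$. To test the sign $\omega_j$, reveal all scores of each curve except the $j$th. This can only increase the divergence, and it reduces the problem to the one in (6.13). The divergence is thus at most
$$Cc^2nk^{-b-1}\min(1,k^{-2q-1}/\nu).$$
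For small $c$, this is at most $\frac12$ when
$$k=\Big\lceil\min\big(n^{1/(b+1)},(n/\nu)^{1/(b+2q+2)}\big)\Big\rceil.$$
The resulting lower bound is of order $k^{-b}\asymp\max(n^{-\theta},(\nu/n)^{\theta'})$. ∎

**Remark.** Under the condition on $\kappa$ in (ii), we may add $X^{\{1,2,\dots\}}$ to the curve $\tau\xi_0$ used in (i). Revealing the added scores leaves the argument unchanged. The ordered eigenvalues are then of exact order $j^{-2q-1}$, uniformly in $n$ and $p$. This proves the last claim of Section 4.

### 6.8. Proof of Proposition 2

If $m>M_n$, then $n$ is bounded in terms of $m$ and the claim is trivial. Otherwise, use the notation of Section 6.6 for the second half of the sample, and put $u_j=\tilde\alpha_j-\alpha$. All candidates lie in $\mathcal C_{1,D}$.

The variable $Z=\max_j|[x(u_j),\varepsilon]|/\|u_j\|_{\Gamma_n}$, with $0/0=0$, satisfies $EZ^2\le CM_n/n$. Also $|[x(u_j),d^h(\tilde\alpha_j)]|\le Ce\|u_j\|_{\Gamma_n}$.

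Consider the other terms of (6.12) that contain some $d^h$ or $g^h$. Apply (6.10) with the norm $\|\cdot\|_1$ on both sides, and use the Cauchy–Schwarz inequality for $[d^1,d^2]$. Since $E\operatorname{Tr}\Gamma_n\le L$, the expected supremum of their absolute values over $\mathcal C_{1,D}$ is at most $C(n^{-1}+p^{-2\kappa}+\sqrt{\nu/n})$. Hence, for all $j$,
$$\big|S(\tilde\alpha_j)-[\varepsilon,\varepsilon]-\|u_j\|_{\Gamma_n}^2\big|\le\tfrac12\|u_j\|_{\Gamma_n}^2+\Xi'',\qquad E\Xi''\le C\Big(\frac{M_n}n+p^{-2\kappa}+\sqrt{\frac\nu n}\Big).$$
It follows that $\|u_{\hat\jmath}\|_{\Gamma_n}^2\le3\|u_m\|_{\Gamma_n}^2+4\Xi''$. The two halves are independent, so $E\|u_m\|_{\Gamma_n}^2\le E\|u_m\|_\Gamma^2$. By Theorem 2 and $\|u_{\hat\jmath}\|^2\le4D$,
$$E\|u_{\hat\jmath}\|_\Gamma^2\le C\big(E\|u_m\|_\Gamma^2+E\Xi''+n^{-\gamma}\big).$$
Theorem 5, with $\Lambda(\rho)\le C/\rho$, and the bound $M_n/n\le Cn^{-\theta}$ complete the proof. ∎
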